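\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{Special K\"ahler cones, cubic surfaces and Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The decomposability conjecture of $\mathcal N=2$ field theory suggests that a Seiberg--Witten geometry whose scaling dimensions all equal two is an $\mathrm{SL}_2$ Hitchin system.
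We show that this is false in every rank $r\ge 4$: each smooth cubic surface gives a counterexample.
We also prove that it is true in rank two, for any polarization satisfying Dirac quantization.
The proof in rank two attaches to a geometry a Weyl group and an algebraic function, and counts the zeros of the latter.
\end{abstract}

\section{Introduction}

We begin with the class of singular special K\"ahler structures studied in this paper. Let $B=\C^r$ and let $E$ be the Euler vector field.

\begin{defn}\label{Def}
Let $D\subset B$ be a hypersurface which is a cone. Let $\Lambda$ be an integral variation of Hodge structure of weight one and rank $2r$ on $B\setminus D$, with integral polarization $\langle\cdot,\cdot\rangle$, flat connection $\nabla$ and Hodge bundle $\cF\subset\Lambda\otimes\cO$. A holomorphic section $a$ of $\Lambda\otimes\cO$ defines a \emph{quadratic Seiberg--Witten geometry} of rank $r$, or simply a \emph{geometry}, if:
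\begin{itemize}
\item[(G1)] $\xi\mapsto\nabla_\xi a$ is an isomorphism $T(B\setminus D)\to\cF$;
\item[(G2)] $\nabla_E\,a=\frac12 a$;
\item[(G3)] at a general point of each component of $D$, the map in (G1) extends to an isomorphism of $TB$ with the Hodge bundle $\widehat\cF$ of the N\'eron model.
\end{itemize}
The geometry is \emph{quantized} if the monodromy acts trivially on $\Lambda^*/\Lambda$, where $\Lambda^*$ is the dual lattice.
\end{defn}

By (G1), the Hodge norm of $\nabla_\xi a$ is a special K\"ahler metric in the sense of \cite{Fr}. Its special coordinates are the \emph{periods} $\langle\gamma,a\rangle$, $\gamma\in\Lambda$. By (G2), linear functions on $B$ have scaling dimension two when periods have dimension one. Condition (G3) says that the symplectic form of the associated integrable system stays non-degenerate over the general points of $D$. Quantization is automatic for principal polarizations, and it holds whenever the singularities are caused by massless particles with charges in $\Lambda$.

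Two geometries are \emph{isogenous} if some linear isomorphism of the bases identifies the $\Q$-spans of their periods.

The standard examples are the $\mathrm{SL}_2$ Hitchin systems \cite{Hi,Ga}. Here $B=H^0(C,K_C^2(P))$ for a smooth stable pointed curve $(C,P)$, and the periods at $q\in B$ are those of $\sqrt q$. We call products of these examples \emph{Hitchin geometries}. In rank one the periods are $\sqrt u\,(\Z+\tau\Z)$.

\medskip

Seiberg--Witten geometries describe the Coulomb branches of four-dimensional $\mathcal N=2$ superconformal field theories, and much work has gone into classifying such theories through their geometries; see \cite{ALLM} for rank one and \cite{ACSW,AM,Ce} for rank two. Each Coulomb branch operator of dimension two gives an exactly marginal coupling. The decomposability conjecture \cite{BLLRR} asserts that all such couplings are gauge couplings. A theory with all scaling dimensions equal to two is therefore expected to be an $\mathrm{SU}(2)^r$ gauge theory. By \cite{BT,Ga} its geometry is then a Hitchin geometry. The geometric counterpart of this case of the conjecture is the following.

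\begin{problem}
Is every quantized quadratic Seiberg--Witten geometry isogenous to a Hitchin geometry?
\end{problem}

To our knowledge this was open for every $r\ge2$. For instance, the solutions of rank two in \cite{ACSW,AM} are obtained for principal polarizations and within an ansatz for the Seiberg--Witten curve. Our main result is that the answer is negative.

\begin{thm}\label{ThmA}
Every smooth cubic surface $S\subset\PP^3$ determines a quantized geometry of rank four with the following properties:
\begin{itemize}
\item[(i)] $D$ is the cone over the dual surface of $S$, and the monodromy around $D$ is $\gamma\mapsto\gamma\pm\langle\gamma,\delta\rangle\delta$ with $0\ne\delta\in\Lambda$;
\item[(ii)] the isogeny class of the geometry determines $S$;
\item[(iii)] neither this geometry nor its product with any other is isogenous to a Hitchin geometry.
\end{itemize}
\end{thm}

The construction is explicit. If $S=\{F=0\}$, then $B$ is the space of linear forms $\ell$ in four variables, and
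\[
a(\ell)=\Res\frac{\ell\,\Omega}{(F+\ell w^2)^2},
\]
where $w$ is a fifth variable and $\Omega$ is the standard $4$-form on $\PP^4$. The four moduli of $S$ behave as marginal couplings should, see Proposition~\ref{PropMatone}.

In rank two, on the other hand, the answer is positive.

\begin{thm}\label{ThmB}
A quantized geometry of rank two is isogenous either to a product of two geometries of rank one or to the Hitchin geometry of a sphere with five marked points.
\end{thm}

Theorem~\ref{ThmC} below is a more precise statement which does not assume quantization. It leaves just two further types, labelled by the Weyl groups $G_2$ and $F_4$. Example~\ref{ExG2} shows that quantization cannot be dropped from Theorem~\ref{ThmB}.

We do not settle the case $r=3$. Nor do we claim that the geometries of Theorem~\ref{ThmA} come from field theories, so the conjecture of \cite{BLLRR} itself is not decided here. What Theorem~\ref{ThmA} shows is that it cannot be deduced from the conditions of Definition~\ref{Def}.

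\medskip

Several ingredients come from earlier work. Integrable systems of intermediate Jacobians of cubic threefolds go back to Donagi and Markman \cite{DM}. The threefolds $F+\ell w^2=0$ and their intermediate Jacobians are studied in \cite{CZ}. Katz's middle convolution \cite{Ka} is used to produce finite reflection groups in \cite{LLL}. The closest relatives of Theorem~\ref{ThmC} are in Teichm\"uller theory: see the totally geodesic surfaces of \cite{MMW,EMMW}, their description by finite groups in \cite{Ap}, the $F_4$ example of Lam \cite{La}, and the classification \cite{TG}. Those papers concern families of flat surfaces, whereas no such family is given in our setting. We use none of their results.

\section{Preliminaries}

Let $V$ be a polarized rational variation of Hodge structure of weight one on a punctured disc with coordinate $\zeta$. Assume that the monodromy $T$ is quasi-unipotent, and let $2\pi i\,\mathsf N$ be the logarithm of its unipotent part. Denote by $\widehat\cV$ the extension of $V\otimes\cO$ whose sections, written in a flat frame, are
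\begin{equation}\label{EqExp}
\sum_{-1<\mu\le0}\zeta^{\mu+\mathsf N}h_\mu(\zeta).
\end{equation}
Here $h_\mu$ is holomorphic with values in the generalized $e^{2\pi i\mu}$-eigenspace of $T$. By \cite{Sch}, $\cF$ extends to a subbundle of $\widehat\cV$. This subbundle is $\widehat\cF$, and it is the only description of $\widehat\cF$ that we use.

Now let $V$ be defined on the complement of a finite set in $\PP^1$, and write $H^q(V)=H^q(\PP^1,j_*V)$. By Zucker's theorem \cite{Zu}, $H^q(V)$ is a Hodge structure of weight $q+1$, the cup product polarizes $H^1(V)$, and
\begin{equation}\label{EqZucker}
H^q(V)^{0,q+1}\cong H^q(\PP^1,\widehat\cF^{\,*}),\qquad q=0,1.
\end{equation}
If one of the local monodromies $T_p$ equals $-1$, then $H^0=H^2=0$, and the Euler characteristic gives
\begin{equation}\label{EqEuler}
\dim H^1(V)=\sum_p\rk(T_p-1)-2\rk V.
\end{equation}

Suppose that $(\Lambda,a)$ satisfies (G1) and (G2). A non-zero real vector cannot annihilate $\cF$. Hence
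\begin{equation}\label{EqNonzero}
\langle\gamma,a\rangle\not\equiv0\qquad\text{for }0\neq\gamma\in\Lambda\otimes\mathbb R .
\end{equation}
Periods are homogeneous of degree $\frac12$. It follows that the monodromy along the orbits of $S^1\subset\C^*$ is $-1$.

\begin{lem}\label{LemLine}
Assume (G1) and (G2), and assume that $\nabla a$ maps $TB$ into $\widehat\cF$ at the general points of $D$. Let $V$ be the restriction of $\Lambda\otimes\Q$ to a general affine line. Summing over the points where the line meets $D$, put $N=\sum\rk(T_p-1)$, and let $\kappa$ be the total order of vanishing of $\det\nabla a$. Then
\[
2\kappa\le N-2r=\dim H^1(V).
\]
If $\kappa=0$, that is, if (G3) holds, the cup product on $H^1(V)$ is definite.
\end{lem}

\begin{proof}
The monodromy at infinity is $-1$, so \eqref{EqEuler} gives the dimension. Let $\zeta$ be a coordinate at infinity. For a constant vector field $\xi$, the section $\nabla_\xi a$ is homogeneous of degree $-\frac12$, so it behaves like $\zeta\cdot\zeta^{-1/2}$. Thus the sections $\zeta^{-1}\nabla_\xi a$ generate $\widehat\cF$ at infinity. We obtain an inclusion $\cO(1)^r\subset\widehat\cF$ of colength $\kappa$. By \eqref{EqZucker} and Riemann--Roch, $h^{0,2}\ge\kappa$. If $\kappa=0$, then $h^{0,2}=h^1(\cO(-1)^r)=0$, so $H^1(V)$ is of type $(1,1)$ and its polarization is definite.
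\end{proof}

\section{Seiberg--Witten geometries and cubic surfaces}

Let $F(x_0,\dots,x_3)$ define a smooth cubic surface $S$. For a linear form $\ell\in B=(\C^4)^*$ put
\[
f=F+\ell w^2,\qquad Y_\ell=\{f=0\}\subset\PP^4 .
\]
A singular point of $Y_\ell$ satisfies $\ell w=0$ and $dF+w^2\ell=0$. Since $S$ is smooth, we may take $w=1$, and then
\begin{equation}\label{EqSing}
dF(x)=-\ell,\qquad \ell(x)=0.
\end{equation}
So $Y_\ell$ is singular exactly when $\ell$ lies in the cone $D$ over the dual surface of $S$. This surface is irreducible of degree $3\cdot2^2=12$.

Let $\sigma$ be the involution $w\mapsto-w$. On $B\setminus D$ define
\[
\Lambda=(1-\sigma)H^3(Y_\ell,\Z),\qquad \langle\gamma,\gamma'\rangle=\tfrac12\,\gamma\cdot\gamma' .
\]
The form is integral because $(1-\sigma)y\cdot(1-\sigma)y'=2\,y\cdot(1-\sigma)y'$.

We use two results of Griffiths \cite{Gr}. First, $H^{3,0}(Y_\ell)=0$, and $A\mapsto s_A:=\Res(A\Omega/f^2)$ is an isomorphism from the linear forms in $x,w$ onto $H^{2,1}(Y_\ell)$. Second, for a quadratic form $G$,
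\begin{equation}\label{EqRed}
\Res\frac{G\,\partial_wf\;\Omega}{f^3}=\frac12\Res\frac{\partial_wG\;\Omega}{f^2}.
\end{equation}
Since $\sigma^*\Omega=-\Omega$, the anti-invariant part of $H^{2,1}$ is $\cF=\{s_m\mid m\in B\}$. Thus, after a Tate twist and a choice of sign for the form, $\Lambda$ is a polarized variation of weight one and rank $8$. We put $a=s_\ell$.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
The proof has four steps.

\emph{1. Conditions (G1) and (G2).} We have $\partial_wf=2\ell w$. For $m\in B$, formula \eqref{EqRed} with $G=mw$ gives
\[
\nabla_m a=\Res\frac{m\,\Omega}{f^2}-\Res\frac{mw\,\partial_wf\;\Omega}{f^3}=\frac12\,s_m .
\]
This proves (G1). Taking $m=\ell$ proves (G2).

\emph{2. The monodromy.} For a general $\ell_0\in D$, the plane $\ell_0=0$ is tangent to $S$ at a single point, which is not parabolic. Hence \eqref{EqSing} has two solutions $\pm p$, exchanged by $\sigma$, and the Hessian of $F$ is non-degenerate there. Choose $m_0$ with $m_0(p)\neq0$. Near $\pm p$ the threefold $Y_{\ell_0+tm_0}$ is the level set $h=t$ of the function $h=-(F+\ell_0)/m_0$, which has Morse points at $\pm p$.

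Recall the local computation at a Morse point in four variables \cite{AGV}. The residue of $g\,dx/(h-t)$ has period $c\,g(p)\,t+O(t^2)$ over the vanishing cycle, with $c\ne0$. Its contribution to any other period has the form $g_1(t)+g_2(t)\,t\log t$, with $g_1,g_2$ holomorphic. Passing to a double pole amounts to one derivative in $t$. We conclude:
\begin{equation}\label{EqLog}
\begin{gathered}
\text{all periods of $s_m$ are $O(\log|t|)$, and its period over the vanishing}\\
\text{cycle $\delta_+$ at $p$ tends to a non-zero multiple of $m(p)$.}
\end{gathered}
\end{equation}
As $s_m$ is anti-invariant, $\delta=(1-\sigma)\delta_+\in\Lambda$ is non-zero. For $\gamma\in\Lambda$ we have $\gamma\cdot\sigma\delta_+=-\gamma\cdot\delta_+$. The Picard--Lefschetz formula becomes
\[
\gamma\mapsto\gamma\pm\bigl((\gamma\cdot\delta_+)\delta_++(\gamma\cdot\sigma\delta_+)\sigma\delta_+\bigr)=\gamma\pm\langle\gamma,\delta\rangle\delta .
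\]
This proves (i). Such a transformation is trivial on $\Lambda^*/\Lambda$, and its conjugates generate the monodromy group. So the quantization condition holds.

\emph{3. Condition (G3).} By \eqref{EqLog}, each $s_m$ is a section of $\widehat\cF$. Lemma~\ref{LemLine} with $N=12$ and $r=4$ gives $\kappa\le2$. But $D$ is irreducible, so $\det\nabla a$ vanishes to the same order at all twelve points of a general line. Hence $12$ divides $\kappa$, and $\kappa=0$.

\emph{4. Isogenies.} By \eqref{EqNonzero} and (i), $D$ is the hypersurface along which the periods branch. It is therefore an isogeny invariant, and it determines $S$ by biduality. This proves (ii).

Consider a Hitchin system of rank at least two. The linear system $|K_C^2(P)|$ has no base points. The periods can branch only where $q$, as a section of $K_C^2(P)$, has a multiple zero or a zero on $P$. Each hypersurface in this locus is a hyperplane or is dual to the image of $C$ in $\PP(B^*)$. So its projective dual has dimension at most one. In rank one the branch locus is a hyperplane. Taking a product with another geometry does not change the dual of a component. Since the dual of $D$ is the surface $S$, claim (iii) follows.
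\end{proof}

For a family of geometries, the variation of the prepotential is a constant multiple of $\langle a,\dot a\rangle$. In a field theory this pairs the marginal couplings with the functions of scaling dimension two. The same happens here. Let $R$ be the Jacobian ring of $F$, so that $R_3$ is the space of first order deformations of $S$.

\begin{prop}\label{PropMatone}
The map $G\mapsto\langle a,\nabla_Ga\rangle$ is an isomorphism of $R_3$ onto the space of linear functions on $B$.
\end{prop}

\begin{proof}
We have $\nabla_Ga=-2\Res(\ell G\Omega/f^3)$. By \cite{CG}, its cup product with $a$ is a universal non-zero multiple of the Grothendieck residue
\[
\Res_0\begin{bmatrix}\ell^2G\,dx\,dw\\ \partial_0f,\dots,\partial_3f,\ \ell w\end{bmatrix}
=\Res_0\begin{bmatrix}\ell G\,dx\,dw\\ \partial_0f,\dots,\partial_3f,\ w\end{bmatrix}
=\Res_0\begin{bmatrix}\ell G\,dx\\ \partial_0F,\dots,\partial_3F\end{bmatrix}.
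\]
The last expression is Macaulay's perfect pairing between $R_1=B$ and $R_3$.
\end{proof}

\section{Singularities of geometries of rank two}

From now on $r=2$. Choose linear coordinates $(u,w)$ on $B$ with $\{u=0\}\not\subset D$, and put $z=w/u$. In a flat frame we write $a(u,w)=u^{1/2}a(z)$. Let $V$ be the restriction of $\Lambda\otimes\Q$ to the line $u=1$. Denote by $b_i$ the points of this line with non-trivial monodromy $T_i$. The product of the $T_i$ is $-1$. By (G1)--(G3), $a$ and $a'=da/dz$ form a frame of $\widehat\cF$ at every $z\in\C$.

\begin{lem}\label{LemLocal}
Suppose that the geometry is not isogenous to a product of geometries of rank one. Then at each $b_i$:
\begin{itemize}
\item[(i)] $T_i$ is a transvection, or it fixes a symplectic plane pointwise and has order $3$, $4$ or $6$;
\item[(ii)] all non-holomorphic terms $(z-b_i)^\mu\log^k(z-b_i)$ in the expansion of $a$ have $\mu>\frac12$.
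\end{itemize}
\end{lem}

\begin{proof}
We may assume $b_i=0$. Expand $a$ as in \eqref{EqExp}. Since $a'$ is also a section of $\widehat\cV$, we have $h_\mu(0)=0$ for $\mu\ne0$ and $\mathsf Nh_0(0)=0$. So $a$ tends to the $T_i$-invariant vector $a_0=h_0(0)$, which is non-zero because $a$ is part of a frame.

After a base change which makes $T_i$ unipotent, $a_0$ lies in $F^1\cap\ker\mathsf N=F^1\cap W_1$ of the limit mixed Hodge structure \cite{Sch}. As $F^1\cap W_0=0$, it gives a non-zero $(1,0)$-class in the polarized Hodge structure $W_1/W_0$. Hence $\operatorname{Re}a_0$ and $\operatorname{Im}a_0$ span a symplectic plane fixed by $T_i$. On the orthogonal plane $T_i$ is quasi-unipotent with integer trace. This gives (i) unless $T_i$ has the eigenvalue $-1$.

If $T_i$ has the eigenvalue $-1$, then the exponent $\frac12$ occurs in $a$. Indeed, otherwise $a'$ has a limit in the fixed plane. Since $\langle a,a'\rangle=0$, this limit is proportional to $a_0$, and $a,a'$ is not a frame.

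It remains to show that an exponent $\mu\in(0,\frac12]$ forces a product. Restrict to the line $w=1$, on which $z=1/u$ and
\[
z^{-1}\nabla_ua=z^{-1/2}\bigl(\tfrac12a-za'\bigr),\qquad \nabla_wa=z^{1/2}a' .
\]
The first section has leading exponent $-\frac12$. The second has leading exponent in $(-\frac12,0]$. So they form a frame of $\widehat\cF$ at $z=0$, and $\widehat\cF\cong\cO(1)\oplus\cO$ on this line. By \eqref{EqZucker} with $q=0$, the variation has a non-zero fixed part $V_1$ there. By homogeneity we get a splitting $\Lambda\otimes\Q=V_1\oplus V_2$ of variations over $B\setminus D$. Write $a=a_1+a_2$ accordingly.

On the line $w=1$ the function $a_1$ is entire and $O(|u|^{1/2})$, hence constant. Thus $a_1=\sqrt w\,c_1$ with $c_1$ constant, and (G1) shows that $V_1$ and $V_2$ have rank two. The Hodge line bundle of $V_2$ contains $a_2$ and its derivatives, so $a_2=g\,c_2$ for a constant vector $c_2$ and a scalar function $g$. On $w=1$ this function has finite multiplicative monodromy, is locally bounded, and grows exactly like $u^{1/2}$. Hence, up to a constant,
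\[
g=\prod_j(u-u_j)^{\beta_j},\qquad\beta_j>0,\quad\sum_j\beta_j=\tfrac12 .
\]
By (G1) and (G3), $dg/du$ has no zeros away from the $u_j$. So there is only one factor, and $a_2=\sqrt{u-u_1w}\;c_2$. This is a product up to isogeny.
\end{proof}

In the next two sections we assume that the conclusions of Lemma~\ref{LemLocal} hold. We put $N=\sum_i\rk(T_i-1)$.

\section{Geometries of rank two and Weyl groups}\label{SecWeyl}

For $x\in\C\setminus\{b_i\}$ let $V_x$ be the tensor product of $V$ with the rank one local system of $(x-z)^{1/2}$. It is regular at $z=\infty$. It is also the restriction of $\Lambda\otimes\Q$ to the affine line $xu-w=1$, to which Lemma~\ref{LemLine} applies. Therefore
\[
L_x=H^1(V_x)
\]
has dimension $N-4$ and a definite cup product. We use this product to identify $L_x$ with its dual.

The $L_x$ form a local system $L$, the middle convolution of $V$ with parameter $-1$. Let $g_i$ be its monodromy at $b_i$. We need two standard facts \cite{Ka,DR}.
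\begin{itemize}
\item[(M1)] The dual of $L_x$ is spanned by the regularized cycles $c(i,\gamma)$, which run from $b_i$ to $x$ with coefficient $\gamma\in(T_i-1)V$. The image of $g_i-1$ consists of cycles $c(i,\gamma)$.
\item[(M2)] If all $T_i$ are transvections, $T_i=1+k_i\langle\cdot,\delta_i\rangle\delta_i$, then the $g_i$ are reflections, and $\tr\bigl((g_i-1)(g_j-1)\bigr)=k_ik_j\langle\delta_i,\delta_j\rangle^2$ for $i\ne j$.
\end{itemize}
To see (M2) from the matrices of \cite{DR}, note that $g_j$ acts on $\Q^N$ by changing only the coordinate $y_j$, to
\[
-y_j-\sum_{i<j}k_j\langle\delta_i,\delta_j\rangle y_i+\sum_{i>j}k_j\langle\delta_i,\delta_j\rangle y_i ,
\]
and that $L_x$ is the quotient of $\Q^N$ by the vectors fixed by all $g_j$.

Since $a$ is bounded near each $b_i$, we can define a holomorphic section of $L\otimes\cO$ by
\[
\varphi(x)=\bigl[a(z)(x-z)^{-5/2}dz\bigr].
\]
For $v\in L_x\otimes\mathbb R$ let $\varphi_v$ be the multivalued function obtained by pairing $\varphi$ with $v$.

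\begin{lem}\label{LemPhi}
The following hold.
\begin{itemize}
\item[(i)] The product of the $g_i$ is $-1$, and $\varphi_v=O(|x|^{-5/2})$ at infinity.
\item[(ii)] Near $b_i$ we have $\varphi_v=O(|x-b_i|^{-1+\varepsilon})$ for some $\varepsilon>0$.
\item[(iii)] For $v=c(i,\gamma)$ we have, up to a universal non-zero constant,
\begin{equation}\label{EqInv}
\langle\gamma,a(z)\rangle=\int_{b_i}^z(z-x)^{1/2}\varphi_v(x)\,dx .
\end{equation}
\item[(iv)] If $v\neq0$, then $\varphi_v\not\equiv0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $\zeta=1/z$ and $\xi=1/x$. Then $a=\zeta^{-1/2}\tilde a(\zeta)$ with $\tilde a$ holomorphic at $0$. Up to sign, the form defining $\varphi$ equals $\xi^{5/2}\tilde a(\zeta)(\zeta-\xi)^{-5/2}d\zeta$. Apart from the factor $\xi^{5/2}$, both the local system and the form are regular at $\xi=0$.

(ii), (iii) For $v=c(i,\gamma)$ we have, up to a constant,
\begin{equation}\label{EqAbel}
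\varphi_v(x)=\frac{d^2}{dx^2}\int_{b_i}^x\langle\gamma,a(z)\rangle(x-z)^{-1/2}dz .
\end{equation}
The vector $\gamma$ is orthogonal to the $T_i$-invariant vectors. By Lemma~\ref{LemLocal}, $\langle\gamma,a\rangle$ is therefore a convergent series in powers $(z-b_i)^\mu$ with $\mu>\frac12$. Formula \eqref{EqAbel} sends such a power to
\[
\frac{\sqrt\pi\,\Gamma(\mu+1)}{\Gamma(\mu-\frac12)}\,(x-b_i)^{\mu-3/2}.
\]
The integral in \eqref{EqInv} sends this back to $\frac\pi2(z-b_i)^\mu$. This proves (iii), and also (ii) for the cycles starting at $b_i$.

For a cycle starting elsewhere, cut its path at a fixed point near $b_i$. The outer part contributes a function holomorphic at $x=b_i$. So does the holomorphic part of $a$ on the inner part. The remaining terms contribute $O(1+|x-b_i|^{\mu-3/2-\varepsilon})$ for every $\varepsilon>0$, where $\mu>\frac12$ is their least exponent. Now (ii) follows from (M1).

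(iv) The vectors $v$ with $\varphi_v\equiv0$ form a subspace invariant under all $g_i$. If it is non-zero, then by (i) some $g_i$ acts on it non-trivially. By (M1) it then contains a cycle $c(i,\gamma)$ with $\gamma$ real and non-zero. This contradicts \eqref{EqInv} and \eqref{EqNonzero}.
\end{proof}

The next lemma replaces the points of finite order by pairs of transvections.

\begin{lem}\label{LemSplit}
If $T=T_i$ has finite order, then $T=t\,t'$ for transvections $t,t'$ which preserve $\Lambda$. If the geometry is quantized, they can be chosen to act trivially on $\Lambda^*/\Lambda$.
\end{lem}

\begin{proof}
Let $P=(T-1)V$ and $M=\{y\in P\mid (T-1)y\in\Lambda\}$. Then $M$ is a $T$-invariant lattice in the plane $P$. Elements of order $6$, $4$ or $3$ in $\mathrm{SL}_2(\Z)$ are determined up to conjugacy in $\mathrm{GL}_2(\Z)$ by their trace. So in some basis $e_1,e_2$ of $M$,
\[
T|_P=\begin{pmatrix}1&0\\-c&1\end{pmatrix}\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad c\in\{1,2,3\}.
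\]
Let $t,t'$ be the two factors, extended by the identity on $P^\perp$. Both $(t-1)M$ and $(t'-1)M$ lie in $\Z e_1+c\Z e_2=(T-1)M\subset\Lambda$. If $y\in V$ satisfies $(T-1)y\in\Lambda$, its projection to $P$ lies in $M$. Hence $(t-1)y$ and $(t'-1)y$ lie in $\Lambda$. Apply this to $y\in\Lambda$, and in the quantized case to $y\in\Lambda^*$.
\end{proof}

Inside a small disc around each $b_i$ of finite order, replace $b_i$ by two points with monodromies $t,t'$. This is a purely topological operation. It yields an integral symplectic local system $V'$ with $N$ transvections
\[
t_j=1+k_j\langle\cdot,\delta_j\rangle\delta_j,\qquad\delta_j\in\Lambda\text{ primitive},\quad k_j\in\Q .
\]

On each of these discs, both $j_*V$ and $j_*V'$ have $H^0=V^{T_i}$ and Euler characteristic $2$, hence $H^1=0$. Let $x$ lie outside the discs, and let $U$ be the complement of the discs and of $x$. By Mayer--Vietoris, $H^1(V_x)$ and $H^1(V'_x)$ are both identified with the classes on $U$ which vanish on the boundary circles. This identification respects cup products.

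So the middle convolution of $V'$ agrees with $L$ outside the discs. Its monodromy preserves a definite form and a lattice, and by (M2) it is generated by reflections. We have proved the following.

\begin{prop}\label{PropW}
There is a Weyl group $W$ acting on $L_x$, generated by reflections $r_1,\dots,r_N$ with product $-1$. Each $g_i$ is either one of the $r_j$ or the product of two distinct consecutive ones, and each index $j$ is used once. The angle $\theta_{jl}$ between the roots of $r_j$ and $r_l$ satisfies
\begin{equation}\label{EqAngle}
4\cos^2\theta_{jl}=k_jk_l\langle\delta_j,\delta_l\rangle^2\qquad(j\ne l).
\end{equation}
\end{prop}

\section{A necessary condition for the existence of geometries of rank two}

For a $W$-orbit $O$ of non-zero vectors in $L_x\otimes\mathbb R$, let $m_O(g)$ be the proportion of the elements of $O$ which are moved by $g\in W$.

\begin{lem}\label{LemCount}
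For every such orbit, $\sum_{j=1}^Nm_O(r_j)\ge5$.
\end{lem}

\begin{proof}
By Lemma~\ref{LemPhi}, $\prod_{v\in O}\varphi_v$ is a non-zero rational function which vanishes at infinity to order at least $\frac52|O|$. Let $e_i$ be the order of $g_i$. Near $b_i$, each $\varphi_v$ is a series in $(x-b_i)^{1/e_i}$ with exponents greater than $-1$. So its pole has order at most $1-1/e_i$, and there is no pole if $g_iv=v$. Comparing zeros and poles gives
\[
\sum_i\Bigl(1-\frac1{e_i}\Bigr)m_O(g_i)\ge\frac52 .
\]
If $g_i=r_j$, the corresponding term is $\frac12m_O(r_j)$. Suppose that $g_i=r_jr_{j+1}$. A non-trivial orbit of the dihedral group $\langle r_j,r_{j+1}\rangle$ has at least $e_i$ elements, and the two reflections together have at most two fixed points on it. So the term is at most $\frac12\bigl(m_O(r_j)+m_O(r_{j+1})\bigr)$.
\end{proof}

\begin{thm}\label{ThmC}
For a geometry of rank two which is not isogenous to a product, one of the following holds:
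\begin{itemize}
\item[(i)] $W$ has type $A_1$, $N=5$, and the geometry is isogenous to the Hitchin geometry of $(\PP^1;b_1,\dots,b_5)$;
\item[(ii)] $W$ has type $G_2$, and the $r_j$ are three long and three short reflections;
\item[(iii)] $W$ has type $F_4$, and the $r_j$ are four long and four short reflections.
\end{itemize}
\end{thm}

\begin{proof}
Consider an irreducible factor of $W$ of rank $n$, generated by $N'$ of the $r_j$. Their product is $-1$ on this factor, so $N'\ge n$. The differences $N'-n$ add up to $4$ over all factors, so $N'\le n+4$. We go through the irreducible Weyl groups which contain $-1$. Write $N_l$ and $N_s$ for the numbers of long and short generators.

\begin{itemize}
\item $A_1$. Lemma~\ref{LemCount} gives $N'=5$.
\item $B_n$ and $D_n$ with $n\ge3$. For $O=\{\pm e_i\}$ every reflection has $m_O\le2/n$. But $2(n+4)/n<5$.
\item $B_2$. The two orbits of roots give $N_l+\frac12N_s\ge5$ and $\frac12N_l+N_s\ge5$. This contradicts $N'\le6$.
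\item $G_2$. They give $N_l+\frac23N_s\ge5$ and $\frac23N_l+N_s\ge5$. As $N'\le6$, we get $N_l=N_s=3$.
\item $F_4$. A reflection fixes $6$ of the $24$ roots of its own length and $12$ of the other length. Thus $\frac34N_l+\frac12N_s\ge5$ and $\frac12N_l+\frac34N_s\ge5$. As $N'\le8$, we get $N_l=N_s=4$.
\item $E_7$. A reflection moves $24$ of the $56$ minuscule weights. But $11\cdot\frac{24}{56}<5$.
\item $E_8$. We use Scott's inequality \cite{Sc}. If elements $h_j$ with product $1$ generate a group $H$ acting on a finite-dimensional vector space $M$, then
\[
\sum_j\rk(h_j-1)\ge2\dim M-\dim M^H-\dim(M^*)^H .
\]
Let $M$ be the root lattice modulo $2$. It is self-dual, it has no non-zero invariant vectors, and $-1$ acts trivially on it. Hence $N'\ge16$, which contradicts $N'\le12$.
\end{itemize}

In the three surviving cases $N'=n+4$. So $W$ has only one irreducible factor.

In type $A_1$ all $r_j$ coincide, so no point was split and there are five points $b_i$. For $v\ne0$, the function $\varphi_v^2$ is rational, has at most simple poles at the $b_i$, and vanishes to order at least five at infinity. Thus $\varphi_v$ is proportional to $\prod_i(x-b_i)^{-1/2}$. The cycles $c(i,\delta_i)$ are rational multiples of one another, because $\dim L_x=1$. By \eqref{EqInv}, up to one common constant the periods $\langle\delta_i,a\rangle$ are non-zero rational multiples of
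\[
\int_{b_i}^z\sqrt{\frac{z-x}{(x-b_1)\cdots(x-b_5)}}\;dx .
\]
These integrals span the periods of the Hitchin geometry. The $\delta_i$ span $V$, since the product of the $T_i$ is $-1$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We must exclude types $G_2$ and $F_4$. By Lemma~\ref{LemSplit}, each $t_j$ is trivial on $\Lambda^*/\Lambda$. Since $\delta_j$ is primitive, $\langle\Lambda^*,\delta_j\rangle=\Z$. Hence $k_j\in\Z$.

Put $p=3$ for $G_2$ and $p=2$ for $F_4$. For non-orthogonal roots, $4\cos^2\theta$ is $1$ or $4$ if the lengths agree, and it is $p$ otherwise. The graph joining the generators with non-orthogonal roots is connected. By \eqref{EqAngle}, the parity of the $p$-adic valuation of $k_j$ therefore depends only on the length of the root, and it differs for the two lengths. Fix the length for which it is odd. For any two generators of this length, $p^2$ divides $4\cos^2\theta_{jl}$.

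In $G_2$ this is impossible, since two roots of equal length have $4\cos^2\theta\in\{1,4\}$. In $F_4$ it forces all generators of this length to commute. But there is a surjection $W(F_4)\to S_3$ which kills the reflections of the other length, and $S_3$ is not abelian.
\end{proof}

\begin{example}[A geometry of type $G_2$]\label{ExG2}
Let $C$ be a general binary cubic, and take
\[
F=C(x_0,x_1)+x_0x_2x_3+x_2^3+x_3^3
\]
in Theorem~\ref{ThmA}. A cube root of unity $\omega$ acts by $(x_2,x_3)\mapsto(\omega x_2,\omega^2x_3)$. Restrict $\ell$ to the span of $x_0,x_1$, and replace $\Lambda$ by its invariant part. The Hodge bundle is spanned by $s_{x_0}$ and $s_{x_1}$, so (G1) and (G2) hold with $r=2$.

If $\ell$ vanishes at $(y_0,y_1)$, the plane section of $S$ is the cubic curve
\[
C(y)\,t^3+y_0\,t\,x_2x_3+x_2^3+x_3^3=0 .
\]
It has one node if $C(y)=0$, and one orbit of three nodes if $27C(y)+y_0^3=0$. Otherwise it is smooth. All nodes have $t\ne0$. By \eqref{EqLog} and the Picard--Lefschetz formula, we obtain six non-trivial transvections.

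Lemma~\ref{LemLine} gives $\kappa\le1$. Varying $C$ permutes the lines in each triple transitively, so $3$ divides $\kappa$. Hence (G3) holds. The periods branch along six lines, so by Theorem~\ref{ThmC} this geometry has type $G_2$. By the proof of Theorem~\ref{ThmB}, it is not isogenous to any quantized geometry.
\end{example}

\end{document}
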